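\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Dem}{\noindent{\sc Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{0.4cm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oG}{\overline{G}}
\newcommand{\ord}{\operatorname{ord}}

\title{Unique Normal Forms for Plane Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} 2020 Mathematics Subject Classification: 14H20 (primary), 14Q05, 14Q20, 32S10 (secondary)\end{center}
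\begin{center} keywords: plane curves, analytic classification, normal forms, fields of moduli.\end{center}

\begin{abstract}
We determine the topological classes of reduced plane curve germs in which every analytic class can be given exactly one normal form, within finitely many algebraic families. They are also the classes in which every curve is defined over its field of moduli. In all other classes two normal forms per curve suffice. The normal forms are computed from an equation with a number of field operations polynomial in the Milnor number.
\end{abstract}

\section{Introduction}

The topology of a reduced plane curve germ is encoded by the characteristic exponents of its branches and their mutual intersection multiplicities (see \cite{Wall}). Its analytic type depends on continuous parameters. The classification problem asks for a list of normal forms, arranged in finitely many algebraic families, that represents all analytic classes in a given topological class $\LL$. Ideally, each analytic class is listed exactly once.

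Ebey \cite{Ebey} in 1965 and Zariski \cite{Zariski} in 1973 obtained normal forms for particular classes of branches. Hefez and Hernandes \cite{HH} treated all branches in 2011, and together with Rodrigues Hernandes they treated curves with two branches in 2015 \cite{HHR}. The general case was solved by Hernandes and Rodrigues Hernandes \cite[Theorems 5.8 and 5.10]{HR}. Some of the elimination criteria have since been extended to branches in higher dimension \cite{HRR}.

The normal forms of \cite{HR} are parameterizations, and they are unique only up to homotheties and permutations of the branches. A curve with $r$ branches may have $r!$ or more of them (see Subsection \ref{ordinary}), and the comparison of two curves involves a search through the symmetric group.

Uniqueness of normal forms is closely related to the question of whether an object can be defined over its field of moduli. Shimura \cite{Shimura} in 1972 and Mestre \cite{Mestre} in 1991 found obstructions for hyperelliptic curves. In 1999, D\`ebes and Emsalem \cite{DE} related the question for smooth projective curves to rational points on the quotient by the automorphism group. Marinatto \cite{Marinatto} proved in 2013 that a finite subset of the projective line is defined over its field of moduli if its cardinality is odd or equal to four, and Bresciani \cite{Br1} analysed the remaining cases. Bresciani and Vistoli \cite{BV,Br2} related the question for pointed varieties to the arithmetic of quotient singularities.

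The aim of this work is to find the least possible ambiguity of normal forms in every topological class. Group the branches of a curve into {\it blocks} according to their tangent lines. Call $\LL$ {\it even} if each topological type of block occurs an even number of times and $\LL$ contains a curve invariant under $(X,Y)\mapsto(-X,-Y)$. This is a combinatorial condition. We prove that
\begin{quote}
{\it $\LL$ admits unique normal forms if and only if it is not even or it belongs to the explicit list of exceptions in Definition \ref{classes}.}
\end{quote}
The list consists of two classes and two infinite series, one of them subject to a $2$-adic condition. The same criterion decides whether every curve in $\LL$ is defined over its field of moduli, and whether every curve in $\LL$ equivalent to its complex conjugate has a real equation. In all remaining classes the least ambiguity is two. Our normal forms are equations, and two curves are equivalent exactly when their normal forms are equal. They are computed with polynomially many field operations and no search through permutations.

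Section 2 introduces the classes involved. In Section 3 we attach a unique equation to a curve with a marked direction, using the ideas of complete transversals \cite{BKP} and of cross-sections for solvable groups \cite{Rosenlicht}. Section 4 studies curves with two blocks, where the exceptional series arise.

The main results, Theorems \ref{algorithm} and \ref{main}, are in Section 5. There we choose the direction canonically, up to automorphisms of the curve, or show that this is impossible. We borrow from the works on fields of moduli cited above the idea of looking for a divisor of odd degree on a quotient of the projective line. Section 6 contains particular cases.

\section{Analytic equivalence and even classes}

A {\it curve} $\cC$ is a germ at $0\in\C^2$ defined by a reduced element $f$ of the maximal ideal $\cM$ of $\C\{X,Y\}$. Its Milnor and Tjurina numbers are $\mu$ and $\tau$. An {\it equivalence} $\phi:\cC\to\cC'$ is a biholomorphism of $(\C^2,0)$ with $\phi(\cC)=\cC'$, and $d\phi$ is its linear part. We put
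$$G(\cC)=\{d\phi;\ \phi:\cC\to\cC\}\subseteq GL_2.$$
The image $\oG(\cC)$ of this group in $PGL_2$ acts on the set $\PP$ of lines through the origin. We write $T$ for the diagonal torus of $GL_2$, and $\sigma(X,Y)=(Y,X)$.

Let $J^N=\C\{X,Y\}/\cM^{N+1}$, identified with the polynomials of degree at most $N$. For $N\geq\mu+1$ we have
\begin{equation}\label{determinacy}
\cM^{N+1}\subseteq\cM^2\langle f_X,f_Y\rangle .
\end{equation}
By the finite determinacy theorem and its proof \cite[Theorem I.2.23]{GLS}, $f$ is then carried to its $N$-jet by a change of coordinates whose linear part is the identity. So equivalence is a constructible relation on $N$-jets, and $G(\cC)$ is an algebraic group that can be computed on $N$-jets. Unless stated otherwise, $N=\mu+1$.

\begin{definition}
A {\bf system of normal forms} for a topological class $\LL$ is a constructible set $\Sigma$ of polynomials of bounded degree, all of them equations of curves in $\LL$, in which every analytic class of $\LL$ is represented. Its {\bf ambiguity} is the supremum of the number of elements of $\Sigma$ in one analytic class.
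\end{definition}

Finitely many algebraic families of polynomial Puiseux parameterizations, such as those of \cite{HR}, give a constructible set of equations. Hence lower bounds on the ambiguity also apply to normal forms given by parameterizations.

The {\it field of moduli} of a curve with polynomial equation $f$ is the fixed field of the group of automorphisms of $\C$ that carry $f$ to an equation of an equivalent curve.

A {\it block} is a curve with a single tangent line. Every curve is a union of $s$ blocks with distinct tangents, and its topological class amounts to the unordered list of the classes of these blocks. We call a curve {\it symmetric} if it is invariant under $-Id$. For $e\geq3$ odd and $p\geq2$ even, let $\LL_{e,p}$ be the topological class of
$$(Y-X^e)(Y^2-X^{2e+p})(X-Y^e)(X^2-Y^{2e+p}).$$
We denote the $2$-adic valuation by $v_2$.

\begin{definition}\label{classes}
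A topological class is {\bf even} if it contains a symmetric curve and each topological class of blocks occurs in it an even number of times. The following even classes are {\bf exceptional}:
\begin{enumerate}
\item[(E1)] two or four pairwise transversal smooth branches;
\item[(E2)] the class of $(Y^2-X^{2q})(X^2-Y^{2q})$, with $q\geq2$;
\item[(E3)] $\LL_{e,p}$ with $v_2(p)\geq v_2(e^2-1)$.
\end{enumerate}
A class is {\bf obstructed} if it is even and not exceptional.
\end{definition}

A class contains a symmetric curve if and only if the class of each of its blocks does. We now give a combinatorial test for this.

A {\it contact set} is a nonempty finite set $R$ with positive rational numbers $h_{ij}=h_{ji}$, for $i\neq j$, such that $h_{ij}\geq\min\{h_{il},h_{lj}\}$. If $\sharp R>1$ and $h=\min h_{ij}$, the {\it clusters} of $R$ are the classes of the relation ``$i=j$ or $h_{ij}>h$''. For an integer $\nu\geq1$ we define {\it $\nu$-admissible} contact sets recursively. A singleton is $\nu$-admissible. Otherwise let $k$ be the denominator of $\nu h$. We require that, after setting aside at most one $\nu$-admissible cluster, the remaining clusters can be arranged in groups of $k$ mutually isomorphic $k\nu$-admissible clusters.

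\begin{proposition}\label{test}
Let $P$ be a block tangent to $Y=0$, with Newton--Puiseux roots $y_1(x),\ldots,y_n(x)$, and let $e_{ij}=\ord(y_i-y_j)>1$. The contact set $(e_{ij})$ is a complete topological invariant of $P$. The class of $P$ contains a symmetric curve if and only if the contact set $((e_{ij}-1)/2)$ is $1$-admissible.
\end{proposition}
\Dem Let $\Pi_\nu$ be the Galois group of the field of Puiseux series in $u$ over $\C((u^{1/\nu}))$. Consider a finite $\Pi_\nu$-stable set of at least two series of positive order, and let $h_{ij}$ be the orders of their differences. The terms of exponent less than $h$ are common to all the series. They form an element of $\C[u^{1/\nu}]$, which we may subtract. The clusters correspond to the coefficients of $u^h$, on which $\Pi_\nu$ acts through the $k$-th roots of unity. The cluster with coefficient zero, if present, is $\Pi_\nu$-stable. The others form orbits of length $k$ with stabilizer $\Pi_{k\nu}$.

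By induction the contact set is $\nu$-admissible. Reversing the construction realizes every $\nu$-admissible contact set by Puiseux polynomials. Moreover, if $k>1$, the stable cluster is recognized up to isomorphism as the one whose type occurs a number of times not divisible by $k$. So, again by induction, two $\Pi_\nu$-stable sets with isomorphic contact sets are equivariantly isomorphic.

Taking $u=x$, we see that the $e_{ij}$ determine the characteristic exponents and intersection multiplicities of the branches. The converse is classical \cite{Wall}. Finally, $P$ is symmetric if and only if $y(x)\mapsto-y(-x)$ permutes its roots. This means that the roots are $xz_i(x^2)$ for a $\Pi_1$-stable set $\{z_i(u)\}$.
\cqd

By a {\it rational algorithm} we mean an algorithm that performs only field operations and zero tests on its complex inputs, uses constants in $\Q$, and may make auxiliary computations with integers. It commutes with the automorphisms of $\C$. Along each path of the computation, its outputs are rational functions over $\Q$ of its inputs. Our input will be $\mu$ and the $N$-jet of $f$. The algorithm is {\it polynomial} if its number of steps, counting bit operations for the integers, is bounded by a polynomial in $\mu$ independent of $\LL$.

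Finite subsets of $\PP$ are stored as squarefree binary forms. We use dynamic evaluation \cite{D5}: to run a rational algorithm at all roots of a squarefree polynomial $H$, one computes modulo $H$ and splits $H$ by a gcd at each zero test. There are fewer than $\deg H$ splittings, so the cost is multiplied by a polynomial in $\deg H$. Sums over the roots are obtained as traces. Applying the method twice handles pairs of roots.

We also use Duval's theorem \cite{Duval} that the Newton--Puiseux algorithm, run by dynamic evaluation until the roots are separated, takes a number of field operations polynomial in the degree. Thus the topological classes of the blocks are found by a polynomial rational algorithm.

\section{Group actions}

Let $\cK_1$ be the group of transformations $f\mapsto u\cdot(f\circ\phi)$ of $J^N$ with $u(0)=1$ and $d\phi=Id$. Let $\tilde\cK_1$ be the larger group in which $d\phi=(X+\beta Y,Y)$ is allowed. Their Lie algebras are
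$$\cM+\cM^2\partial_X+\cM^2\partial_Y\qquad\mbox{and}\qquad\cM+\cM^2\partial_X+\cM^2\partial_Y+\C Y\partial_X .$$
Order the monomials by degree, and then by the exponent of $Y$. Both Lie algebras send each monomial to a combination of later ones. The {\it initial monomial} of a nonzero polynomial is the first one that occurs in it.

\begin{proposition}\label{unipotent}
Let $\mathcal{G}$ be $\cK_1$ or $\tilde\cK_1$, with Lie algebra $\mathfrak g$. Let $In(f)$ be the set of initial monomials of the elements of $\mathfrak gf$. The orbit $\mathcal{G}f$ has exactly one element containing no monomial of $In(f)$, and it is found by a polynomial rational algorithm.
\end{proposition}
\Dem For $\gamma\in\mathcal{G}$ we have $\mathfrak g(\gamma f)=\gamma(\mathfrak gf)$, and $\gamma$ preserves initial monomials. So $In$ is constant on the orbit.

Go through the monomials $m\in In(f)$ in increasing order. If the current polynomial $g$ has coefficient $c$ at $m$, find by linear algebra $\xi\in\mathfrak g$ with $\xi g=m+\mbox{later terms}$, and replace $g$ by $\exp(-c\xi)g$. This removes $m$ without changing earlier terms. The cost is polynomial, since $\dim J^N=O(N^2)$.

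For uniqueness, every element of $\mathcal{G}$ has the form $\exp\xi$. If $(\exp\xi)g-g\neq0$, its initial monomial is that of $\xi g$, which lies in $In(f)$.
\cqd

We denote this element by $\rho(f)$ for $\cK_1$, and by $\tilde\rho(f)$ for $\tilde\cK_1$. It has at most $\tau+7$ terms, because $\cM f+\cM^2\langle f_X,f_Y\rangle$ has codimension at most $7$ in $\langle f,f_X,f_Y\rangle$. The torus normalizes both groups, so
\begin{equation}\label{equivariance}
\rho(c\,f\circ t)=c\,\rho(f)\circ t,\qquad \tilde\rho(c\,f\circ t)=c\,\tilde\rho(f)\circ t\qquad(c\in\C^*,\ t\in T).
\end{equation}

\begin{corollary}\label{scalars}
If $-Id\in G(\cC)$, then $\cC$ is equivalent to a symmetric curve. If $P$ is a singular block, then $G(P)$ contains only finitely many scalar matrices.
\end{corollary}
\Dem If $t\in T\cap G(\cC)$, then $f\circ t$ lies in the $\cK_1$-orbit of a constant multiple of $f$. By (\ref{equivariance}), $\rho(f)\circ t$ is proportional to $\rho(f)$. This gives the first claim. If $G(P)$ contained infinitely many scalars, $\rho(f)$ would be homogeneous. A reduced homogeneous block is a line.
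\cqd

\begin{proposition}\label{pointed}
A polynomial rational algorithm associates to an equation $f$ of $\cC$ and a line $\ell\in\PP$ an equation $F(f,\ell)\in J^N$ of a curve equivalent to $\cC$, with at most $\tau+7$ terms. We have $F(f,\ell)=F(f',\ell')$ if and only if there is an equivalence $\phi:\cC\to\cC'$ with $d\phi(\ell)=\ell'$.
\end{proposition}
\Dem Take a matrix $A$ that sends the line $Y=0$ to $\ell$, and write
$$g=\tilde\rho(f\circ A)=\sum_{v\in S}c_vX^{v_1}Y^{v_2},\qquad c_v\neq0 .$$
By Proposition \ref{unipotent} and (\ref{equivariance}), two pairs $(\cC,\ell)$ are equivalent exactly when their polynomials $g$ lie in the same orbit of $\C^*\times T$. These orbits are separated by the support $S$ and the products $c^w=\prod c_v^{w_v}$, where $w$ runs through the lattice
$$R=\Big\{w\in\Z^S;\ \sum w_v=0,\ \sum w_vv=0\Big\}.$$
Since $\Z^S/R$ is torsion free, there is a projection $pr:\Z^S\to R$. We compute one from $S$, in polynomial time, using the Hermite normal form. Let $(\varepsilon_v)$ be the standard basis of $\Z^S$, and put
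$$F(f,\ell)=\sum_{v\in S}c^{pr(\varepsilon_v)}X^{v_1}Y^{v_2}.$$
This depends only on $S$ and the invariants $c^w$, $w\in R$. It has the same invariants as $g$, because $pr(w)=w$ for $w\in R$.
\cqd

\section{Curves with two blocks}

When a curve has only two tangents, we shall break its symmetries by shearing one block relative to the other. The next lemma isolates the classes in which this can fail.

\begin{lemma}\label{shear}
Let $P$ be a singular symmetric block. Suppose that its topological class is neither that of $Y^2-X^{2q}$, with $q\geq2$, nor that of $(Y-X^e)(Y^2-X^{2e+p})$, with $e\geq3$ odd and $p\geq2$ even. Then the class contains a symmetric block $P'$ such that $G(P')$ has no unipotent element other than $Id$.
\end{lemma}
\Dem We use the notation of Proposition \ref{test}. If $n=2$, then $(y_1-y_2)^2$ is an even power series, and we are in the first excluded case. So $n\geq3$. We may assume that $G(P)$ has a nontrivial unipotent element.

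The Lie algebra of $G(P)$ then contains $Y\partial_X$. Hence there is a vector field $\theta$ with this linear part such that $\theta f\in\langle f\rangle+\cM^{N+1}$. By (\ref{determinacy}) we can arrange that $\theta f\in\langle f\rangle$. After dividing by a unit, $\theta(X)=Y-\eta(X)$. The series $z_i=y_i-\eta$ therefore satisfy
$$z_iz_i'=c(x,z_i)$$
for a single power series $c$.

Put $\delta_{ij}=x(z_i-z_j)'/(z_i-z_j)$, which tends to $e_{ij}$ as $x\to0$. For distinct $i,j,l$, the second divided difference of $c(x,\cdot)$ at $z_i,z_j,z_l$ has nonnegative order. Computing it from the values $z_iz_i'$, $z_jz_j'$, $z_lz_l'$ and multiplying by $x$, we get
\begin{equation}\label{divided}
\epsilon:=\frac{z_i\delta_{ij}-z_l\delta_{lj}}{z_i-z_l}\longrightarrow0 .
\end{equation}
This has two consequences.
\begin{enumerate}
\item[(i)] The ratio $(y_i-y_j)/(y_l-y_j)$ is not constant. Otherwise $\delta_{ij}=\delta_{lj}$, and $\epsilon\to e_{ij}\neq0$.
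\item[(ii)] We have $z_i/z_l\to e_{lj}/e_{ij}$, since $z_i(\delta_{ij}-\epsilon)=z_l(\delta_{lj}-\epsilon)$.
\end{enumerate}

We claim that there is a set $S$ of at least $n-1$ roots whose mutual contacts all equal the largest contact $q$. Let $e=\min e_{ij}$. If all clusters are singletons, take all the roots. Otherwise let $S$ be a cluster with at least two elements. For distinct $i,j\in S$ and $l\notin S$, (ii) gives
$$z_i/z_l\to e/e_{ij}<1.$$
Thus all the $z_l$ with $l\notin S$ have order $e$ and the same leading term, so they form one cluster. If this cluster had two elements, the same argument would give $\lim z_l/z_i<1$, which is impossible. So it is a singleton. The $z_i$ with $i\in S$ also have a common leading term, so $e_{ij}$ is the same for all pairs in $S$. This proves the claim.

If $\sharp S\geq3$, delete from every root $y_i$ the terms of exponent greater than $q$. The result is a symmetric block $P'$ in the same class. The differences of its roots in $S$ are constant multiples of $x^q$. By (i), $G(P')$ has no nontrivial unipotent element.

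Otherwise $n=3$, say $S=\{2,3\}$, and $q>e$. By symmetry, $2y_1-y_2-y_3$ is an odd power series of order $e$, and $(y_2-y_3)^2$ is an even power series of order $2q$. This is the second excluded case, with $p=2(q-e)$.
\cqd

For $w=(a,b,a',b')\in(\C^*)^4$, let $\cC_w\in\LL_{e,p}$ be the curve defined by
$$(Y-aX^e)(Y^2-a^2bX^{2e+p})(X-a'Y^e)(X^2-a'^2b'Y^{2e+p}).$$

\begin{lemma}\label{models}
Let $\cC$ be a curve whose tangents are the coordinate axes. If $\cC\in\LL_{e,p}$, there is a unique $w$ such that $\cC$ is carried to $\cC_w$ by an equivalence with linear part $Id$. If $\cC$ is in a class (E2), it is carried by such an equivalence to a curve $(Y^2-bX^{2q})(X^2-b'Y^{2q})=0$.
\end{lemma}
\Dem All the branches are smooth. The leading term of the difference of two graphs tangent to the same axis is unchanged by maps with linear part $Id$. In $\LL_{e,p}$, number the roots of the first block so that $y_2,y_3$ are the closest pair. The leading terms of $y_1-y_2$ and $(y_2-y_3)^2$ must be $ax^e$ and $4a^2bx^{2e+p}$, and similarly for the second block. This defines $w$ and proves its uniqueness.

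We prove existence in both cases together. Let $n\in\{2,3\}$ be the multiplicity of a block, and put $q=e+p/2$ when $n=3$. In each block, take the average of the two closest graphs as a new coordinate axis. The equation of $\cC$, suitably scaled, now has the same Newton polygon as the model and the same terms on it. Let $f_0$ be the sum of these terms.

The monomials on the polygon are $m_0,\ldots,m_n$ and their mirror images $m_0',\ldots,m_n'$, where
$$m_n=m_n'=X^nY^n,\qquad Ym_0=X^qm_1,\qquad Ym_1=X^qm_2,$$
and $Ym_2=X^em_3$ if $n=3$. All of them except $m_1$ and $m_1'$ are vertices, and exactly the vertices occur in $f_0$. Let $I$ be the ideal generated by all the $m_i$ and $m_i'$. The monomials strictly above the polygon generate $\cM I$. So it suffices to prove that $f_0+\cM I$ lies in one $\cK_1$-orbit.

The operators $D=1,\ X\partial_X,\ Y\partial_Y,\ X^q\partial_Y,\ Y^q\partial_X$ preserve $I$ and $\cM I$. Hence each $\cM D$ lies in the Lie algebra of the subgroup $H\subseteq\cK_1$ that preserves the affine space $f_0+\cM I$. We claim that
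$$\sum_D\cM\cdot Dg=\cM I\qquad\mbox{for all }g\in f_0+\cM I.$$
It will follow that all $H$-orbits in this affine space are open, so that there is only one.

By Nakayama's lemma we may work modulo $\cM^2I$, where $g$ can be replaced by $f_0$. For $i<n$, both $Ym_i$ and $Xm_i'$ lie in $\cM^2I$. Thus $\cM I/\cM^2I$ is spanned by the $Xm_i$ and the $Ym_i'$. The exponents of the $m_i$ with $i\neq1$ are affinely independent, so $Xf_0$, $X^2\partial_Xf_0$ and $XY\partial_Yf_0$ span the corresponding $Xm_i$. Also, $X^{q+1}\partial_Yf_0$ is a nonzero multiple of $Xm_1$ modulo $\cM^2I$. The $Ym_i'$ are obtained symmetrically.
\cqd

The map $t=(\alpha X,\beta Y)$ sends $\cC_w$ to $\cC_{t\cdot w}$, and $\sigma$ sends it to $\cC_{\sigma w}$, where
\begin{equation}\label{action}
t\cdot w=(\beta\alpha^{-e}a,\ \alpha^{-p}b,\ \alpha\beta^{-e}a',\ \beta^{-p}b'),\qquad\sigma w=(a',b',a,b).
\end{equation}
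Put
$$d=\gcd(e^2-1,p),\qquad d_\pm=\gcd(d,e\pm1),\qquad k=d/d_-.$$
The four weights in (\ref{action}) generate the lattice
$$M=\{(i,j)\in\Z^2;\ i+ej\equiv0\bmod d\}.$$
By Lemma \ref{models}, $G(\cC_w)\cap T$ is the group $G_0=\{(\alpha X,\alpha^eY);\ \alpha^d=1\}$. It acts on the coordinate $X/Y$ of $\PP$ through all the $k$-th roots of unity.

Moreover, $G(\cC_w)=G_0$ for general $w$. Indeed, an element exchanging the tangents would force $\sigma w\in T\cdot w$. But the nonconstant function $(a/a')^p(b'/b)^{e+1}$ is invariant under $T$ and is inverted by $\sigma$.

\begin{lemma}\label{arithmetic}
If $v_2(p)\geq v_2(e^2-1)$, then $M$ contains a vector of the form $(j+k,j)$. Otherwise it contains no such vector, and $d_+=2k$.
\end{lemma}
\Dem Such a vector exists if and only if $k+(e+1)j\equiv0\bmod d$ is solvable, that is, if and only if $d_+$ divides $k$. The odd parts of $d_+d_-$ and $d$ agree. The valuations $v_2(e\pm1)$ are $1$ and some $m\geq2$, and $1\leq v_2(d)\leq m+1$. So $v_2(d_+d_-)=1+\min\{v_2(d),m\}$. Hence $d_+=k$ if $v_2(d)=m+1$, and $d_+=2k$ otherwise.
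\cqd

The same dichotomy for the cyclic group $G_0$ appears in Bresciani's study of quotient surface singularities \cite{Br2}.

\section{Normal forms and their uniqueness}

\subsection{Choosing a direction}

By Proposition \ref{pointed}, a normal form for $\cC$ is determined by a $\oG(\cC)$-orbit in $\PP$. We now choose such orbits in a way compatible with equivalences. The word ``first'' always refers to a fixed ordering of the discrete data involved.

\begin{definition}
A {\bf selection} assigns to each curve $\cC$, in some union of analytic classes, a nonempty finite set $Z=Z(\cC)\subset\PP$. We require that $d\phi(Z(\cC))=Z(\cC')$ for every equivalence $\phi:\cC\to\cC'$, and that $Z$ be computed by a polynomial rational algorithm. We write $o(Z)$ for the number of $\oG(\cC)$-orbits in $Z$.
\end{definition}

For example, the tangent lines form a selection. In any finite invariant set, the orbits are the fibers of $\ell\mapsto F(f,\ell)$. So their number and sizes can be computed by dynamic evaluation.

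\begin{lemma}\label{descent}
From a selection $Z$ one obtains a selection $Z^*$ with $o(Z^*)\leq2$, such that $o(Z^*)=1$ whenever $o(Z)$ is odd.
\end{lemma}
\Dem Suppose $o=o(Z)\geq3$. We construct, at a cost polynomial in $\mu$ and $\sharp Z$, a selection $Z'$ with $\sharp Z'<\sharp Z$ and $o(Z')\leq o-2$, such that $o(Z')$ is odd if $o$ is odd. The lemma follows by iteration.

The group $\Gamma=\oG(\cC)$ is finite, since it preserves $Z$. Take the first monomial whose coefficient in $F(f,\ell)$ is not constant for $\ell\in Z$. Let $\lambda(\ell)$ be this coefficient minus its mean over $Z$. Let $\omega\neq0$ be the rational $1$-form on $\PP$ with at most simple poles, all in $Z$, and with residue $\lambda(\ell)$ at each $\ell\in Z$. Its construction is compatible with equivalences. In particular $\omega=\pi^*\eta$ for a form $\eta$ on the quotient, where $\pi:\PP\to\PP/\Gamma\cong\PP$. We have
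\begin{equation}\label{orders}
\ord_\ell\omega+1=\frac{\sharp\Gamma}{\sharp(\Gamma\ell)}\,\big(\ord_{\pi(\ell)}\eta+1\big).
\end{equation}

Regard $Z$ and $\pi(Z)$ as reduced divisors. Let $V$ be the support of the effective divisor $\operatorname{div}\omega+Z$, which has degree $\sharp Z-2$. By (\ref{orders}), the divisor $E=\operatorname{div}\eta+\pi(Z)$ is effective and supported in $\pi(V)$. Its degree is $o-2$.

Partition $V$ into sets $V_i$ according to $\ord_\ell\omega$, the size of $\Gamma\ell$, and whether $\ell\in Z$. By (\ref{orders}), $E$ has a constant multiplicity $m_i\geq0$ on $\pi(V_i)$. Hence
$$o-2=\sum_im_i\,o(V_i).$$
So some $V_i$ has $o(V_i)\leq o-2$, with $o(V_i)$ odd if $o$ is odd. Let $Z'$ be the first such $V_i$.
\cqd

\begin{lemma}\label{odd}
Consider the curves $\cC$ such that either some topological class of blocks occurs an odd number of times, or $-Id\notin G(\cC)$. They are recognized by a polynomial rational algorithm, and they admit a selection $Z$ with $o(Z)$ odd.
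\end{lemma}
\Dem It suffices to compute a nonzero binary form $h$ of odd degree whose divisor is compatible with equivalences. Indeed, partition the zeros of $h$ according to their multiplicity and the size of their orbit. Then $\deg h$ is an integer combination of the numbers of orbits in the parts, so one of these numbers is odd. We take the first such part.

If some class of blocks occurs an odd number of times, take the first such class. Let $h$ be the product of the equations of the corresponding tangents.

Otherwise there are $s\geq2$ tangents. For each ordered pair $(\ell,\ell')$ of distinct tangents, take a matrix $A$ that sends the axes to $\ell$ and $\ell'$, and put
$$g_{\ell\ell'}=\rho(f\circ A)\circ A^{-1}.$$
This polynomial lies in the $\cK_1$-orbit of $f$, and by (\ref{equivariance}) it does not depend on $A$. If $f'\circ\phi=uf$ and $\gamma=d\phi$, the corresponding polynomials for $f'$ satisfy
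$$g'_{\gamma\ell,\gamma\ell'}\circ\gamma=u(0)\,g_{\ell\ell'}.$$
So the power sums $S_m=\sum g_{\ell\ell'}^m\in\C[X,Y]$, for $1\leq m\leq s(s-1)$, are compatible with equivalences up to constant factors. If one of them has a nonzero homogeneous component of odd degree, let $h$ be the first such component.

It remains to show that all the $S_m$ are even if and only if $-Id\in G(\cC)$. If they are even, Newton's identities show that the multiset $\{g_{\ell\ell'}\}$ is invariant under composition with $-Id$. Then $f\circ(-Id)\in\cK_1f$, so $-Id\in G(\cC)$. Conversely, suppose $f\circ\phi=uf$ and $d\phi=-Id$. The multiplicity of $f$ is even, so $u(0)=1$, and every $g_{\ell\ell'}$ is even.
\cqd

\begin{theorem}{\sc (Normal forms)}\label{algorithm}
A polynomial rational algorithm associates to every equation $f$ of a curve $\cC$ a set $\Phi(f)$ of one or two polynomials with the following properties.
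\begin{enumerate}
\item[(i)] Each element of $\Phi(f)$ has degree at most $\mu+1$, has at most $\tau+7$ terms, and defines a curve equivalent to $\cC$.
\item[(ii)] Two curves are analytically equivalent if and only if their sets $\Phi$ are equal.
\item[(iii)] $\Phi(f)$ has one element, except possibly when the class of $\cC$ is obstructed and $\cC$ is equivalent to a symmetric curve.
\end{enumerate}
A set with two elements is returned by giving their sum and their product.
\end{theorem}
\Dem We first define a selection $Z$. The cases are examined in the order given, and they depend only on the analytic class of $\cC$.

{\bf Classes (E1) and (E2):} Let $Z$ be the set of tangents. We claim that $o(Z)=1$. In (E1), a squarefree form of degree $r\in\{2,4\}$ satisfies (\ref{determinacy}) with $N=r$, so $\cC$ is equivalent to its tangent cone. Any two or four points of $\PP$ are permuted transitively by their stabilizer in $PGL_2$. In (E2), a diagonal map makes $b=b'$ in Lemma \ref{models}, and then $\sigma$ exchanges the tangents.

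{\bf Classes (E3):} Take linear coordinates whose axes are the tangents, and compute the vector $w$ of Lemma \ref{models} from the expansions of the branches. By (\ref{action}), the rational functions
$$aX^e/Y,\qquad bX^p,\qquad a'Y^e/X,\qquad b'Y^p$$
on $\C^2$ depend only on $\cC$ and the order of the tangents, and they are compatible with the linear parts of equivalences. Reversing the order exchanges the first two with the last two. Their exponents generate $M$.

By Lemma \ref{arithmetic}, a fixed product $U$ of powers of these functions has exponent $(j+k,j)$. The same product $U'$ for the reversed order has exponent $(j,j+k)$. Thus $U/U'=c\,(X/Y)^k$ with $c\neq0$. The set $Z=\{U/U'=1\}$ does not depend on the order, and $G_0$ acts transitively on it. So $o(Z)=1$.

{\bf Curves covered by Lemma \ref{odd}:} Take the selection of that lemma, for which $o(Z)$ is odd.

{\bf Remaining curves:} Let $Z$ be the set of tangents. Here $-Id\in G(\cC)$, so $\cC$ is equivalent to a symmetric curve by Corollary \ref{scalars}. Its class is even and not exceptional, that is, obstructed.

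Now apply Lemma \ref{descent} and put
$$\Phi(f)=\{F(f,\ell);\ \ell\in Z^*\}.$$
This set has $o(Z^*)$ elements, and (i), (ii) and (iii) follow from Proposition \ref{pointed}. The sum of its elements and the sum of their squares are computed as traces over $Z^*$, each line being weighted by the inverse of the size of its orbit.
\cqd

\subsection{The obstruction}

We next show that uniqueness is impossible in the obstructed classes. We use two criteria. A bar over a curve or a matrix denotes complex conjugation.

\begin{lemma}\label{criteria}
(a) Suppose that $\LL$ has a system of normal forms of ambiguity one. Let $\cC_w\in\LL$ be a family whose equations have jets depending regularly on $w$ in a dense open subset of an affine space $W$. Assume that $\oG(\cC_w)$ is a fixed finite group $\Gamma$. Then there is a rational map $\psi:W\dashrightarrow\PP/\Gamma$ with the following property: for $w,w'$ in a dense open set and $\gamma\in GL_2$,
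$$\gamma(\cC_w)=\cC_{w'}\ \Longrightarrow\ \psi(w')=\gamma\psi(w).$$

(b) Suppose that $\cC$ is invariant under an antilinear bijection $\iota$ of $\C^2$ that fixes no $\oG(\cC)$-orbit in $\PP$. Then $\cC$ is equivalent to $\overline{\cC}$, but not to any curve with a real equation.
\end{lemma}
\Dem (a) Fix a line $\ell_0$. Take an equivalence $\phi$ from the normal form of $\cC_w$ to $\cC_w$, and let $\psi(w)$ be the $\Gamma$-orbit of $d\phi(\ell_0)$. This does not depend on $\phi$, and it has the stated property. Working with jets of sufficiently high order, Chevalley's theorem shows that the graph of $\psi$ is constructible. In characteristic zero, a map with constructible graph is regular on a dense open set.

(b) The composition of $\iota$ with conjugation is a linear equivalence between $\overline{\cC}$ and $\cC$. If $\cC$ were equivalent to a curve with a real equation, it would be invariant under an antiholomorphic involution. The linear part $\kappa$ of this involution fixes a line, and $\kappa\iota^{-1}\in G(\cC)$. So $\iota$ would fix the orbit of that line.
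\cqd

Given blocks $P_1,\ldots,P_s$ and $A=(A_1,\ldots,A_s)\in GL_2^s$, we put $\cC_A=\bigcup A_i(P_i)$ whenever the $s$ tangents are distinct.

\begin{lemma}\label{generic}
Assume one of the following conditions:
\begin{enumerate}
\item[(i)] $s\geq5$;
\item[(ii)] $s=4$ and $P_1$ is singular;
\item[(iii)] $s=2$, $P_1$ is singular, and $G(P_1)$ has no nontrivial unipotent element.
\end{enumerate}
Then $\oG(\cC_A)$ is trivial for all $A$ in a dense Zariski open set.
\end{lemma}
\Dem In case (i), a general set of $s$ points of $\PP$ has trivial stabilizer.

In the other cases, note that the set of $A$ with $\oG(\cC_A)$ nontrivial is constructible. So it suffices to take a general $A$, multiply a chosen $A_i$ by $t\in\C^*$, and show that $\oG$ is nontrivial for only finitely many $t$. By Corollary \ref{scalars}, each coset of $G(P_1)$ contains only finitely many multiples of a given matrix.

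{\bf Case (ii):} We replace $A_1$ by $tA_1$. The nontrivial symmetries of four general points are the three double transpositions. So a nonscalar element of the group $G$ of the curve has the form $c\gamma_0$, where $\gamma_0$ is one of three matrices independent of $t$. It exchanges the first block with another one, say the $i$-th. Then
$$ct\,A_i^{-1}\gamma_0A_1\qquad\mbox{and}\qquad ct^{-1}A_1^{-1}\gamma_0A_i$$
are linear parts of equivalences $P_1\to P_i$ and $P_i\to P_1$. Hence $ct$ and $ct^{-1}$ lie in fixed finite sets, and so does $t$.

{\bf Case (iii):} The algebraic group $G(P_1)$ is triangular and has no nontrivial unipotent element, so it is diagonalizable. We may assume that $G(P_1)\subseteq T$ and that $P_1$ is tangent to an axis. For general $A$, the second tangent of $\cC_A$ is not the image of an axis under $A_1$. An element of $G(\cC_A)$ that preserves both blocks then has three eigenlines, so it is scalar.

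Suppose that $\gamma\in G(\cC_A)$ exchanges the blocks. Then $P_1$ and $P_2$ are equivalent. Fix the linear part $A_0$ of an equivalence $P_1\to P_2$, and put $B=A_1^{-1}A_2A_0$. We have
$$A_1^{-1}\gamma A_1=B\lambda\qquad\mbox{with }\lambda\in G(P_1).$$
The square of this nonscalar matrix is a scalar in $G(P_1)$. So $\operatorname{tr}(B\lambda)=0$, and $\det(B\lambda)$ lies in a fixed finite set.

For general $A$ the diagonal entries of $B$ are nonzero, so the trace condition determines $\lambda$ up to a scalar. Thus $\lambda$ lies in a finite set, which does not change when $A_2$ is replaced by $tA_2$. The condition on $\det(tB\lambda)$ leaves finitely many $t$.
\cqd

\begin{proposition}\label{obstruction}
An obstructed class $\LL$ has no system of normal forms of ambiguity one. It contains a curve that is equivalent to its conjugate but not to any curve with a real equation.
\end{proposition}
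\Dem We distinguish two cases.

{\bf Case 1: $\LL$ is not of the form $\LL_{e,p}$.} Arrange the blocks in pairs of the same topological class, and represent the pairs by symmetric blocks $P_1,P_3,\ldots,P_{s-1}$. Since $\LL$ is not in (E1) or (E2), Lemma \ref{shear} allows us to choose $P_1$ so that one of the conditions of Lemma \ref{generic} holds.

First put $P_{2i}=P_{2i-1}$, and suppose that a system of ambiguity one exists. Lemma \ref{criteria}(a), with $\Gamma$ trivial, gives a rational map $\psi$ from $s$-tuples of $2\times2$ matrices to $\PP$. Represent it by a vector $h=(h_0,h_1)$ of coprime polynomials. Such a vector is unique up to a constant factor.

For $\gamma\in SL_2$ we have $\gamma(\cC_A)=\cC_{\gamma A}$, so $h(\gamma A)=c(\gamma)\,\gamma h(A)$. The function $c$ is a character of $SL_2$, hence trivial. In particular,
\begin{equation}\label{sign}
h(-A)=-h(A).
\end{equation}
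On the other hand, changing the sign of one matrix $A_i$ does not change $\cC_A$. So it multiplies $h$ by a constant $c_i=\pm1$. Exchanging $A_{2i-1}$ and $A_{2i}$ also multiplies $h$ by a constant, and this exchange conjugates one of the two sign changes into the other. Hence $c_{2i-1}=c_{2i}$ for every $i$. It follows that $h(-A)=h(A)$, which contradicts (\ref{sign}).

Now put $P_{2i}=\overline{P_{2i-1}}$ instead. Let $\iota(x,y)=(-\bar y,\bar x)$, and write $\iota(v)=J\bar v$. The tuples with $A_{2i}=J\overline{A_{2i-1}}$ for all $i$ make up a real form of the space of tuples, so they are Zariski dense. By Lemma \ref{generic}, one of them has trivial $\oG(\cC_A)$. The map $\iota$ exchanges the two blocks of each pair, because $\iota^2=-Id$ and the blocks are symmetric. It fixes no line, since $\iota(v)=cv$ implies $-v=|c|^2v$. So Lemma \ref{criteria}(b) applies.

{\bf Case 2: $\LL=\LL_{e,p}$ with $v_2(p)<v_2(e^2-1)$.} We use the family $\cC_w$ of Section 4. For general $w$ its group is $G_0$, and $z=(X/Y)^k$ is a coordinate on $\PP/G_0$. A system of ambiguity one would give a rational map $\psi$ with
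$$\psi(t\cdot w)=(\alpha/\beta)^k\psi(w),\qquad\psi(\sigma w)=1/\psi(w).$$
By the second relation, $\psi$ is not identically $0$ or $\infty$. Write $\psi=h_0/h_1$ in lowest terms. By the first relation, $h_0$ is an eigenvector for $T$, and by (\ref{action}) its weight $(i,j)$ lies in $M$. By the second relation, $h_1$ is proportional to $h_0\circ\sigma$, so it has weight $(j,i)$. Hence $i-j=k$, which contradicts Lemma \ref{arithmetic}.

Finally, let $\zeta$ be a root of unity of order $d_+=2k$, and let $\iota(x,y)=(\zeta\bar y,\bar x)$. Then $\iota^2=(\zeta X,\zeta^{-1}Y)$ lies in $G_0$, because $\zeta^d=\zeta^{e+1}=1$. It follows that $\iota$ preserves $\cC_w$ for $w=(a,b,\zeta\bar a,\bar b)$. These vectors are Zariski dense, so one of them has $G(\cC_w)=G_0$. On $\PP/G_0$ the map $\iota$ acts by $z\mapsto-1/\bar z$, which has no fixed point. So Lemma \ref{criteria}(b) applies.
\cqd

We can now state the answer to the uniqueness problem.

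\begin{theorem}{\sc (Uniqueness)}\label{main}
For a topological class $\LL$ of reduced plane curves, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\LL$ is not obstructed;
\item[(b)] $\LL$ has a system of normal forms of ambiguity one;
\item[(c)] $\LL$ has such a system defined over $\Q$ and of degree at most $\mu+1$;
\item[(d)] every curve in $\LL$ is equivalent to a curve defined by a polynomial over its field of moduli;
\item[(e)] every curve in $\LL$ that is equivalent to its conjugate is equivalent to a curve with a real equation.
\end{enumerate}
If $\LL$ is obstructed, the least ambiguity of a system of normal forms is exactly two, and it is attained over $\Q$. In this case every curve in $\LL$ can be defined over an extension of degree at most two of its field of moduli.
\end{theorem}
\Dem Let $\Sigma$ be the set of $f\in J^N$ that define a curve in $\LL$ and satisfy $f\in\Phi(f)$. Having Milnor number $\mu$ is a rank condition, and the other conditions are decided by rational algorithms of bounded length. So $\Sigma$ is constructible over $\Q$. By Theorem \ref{algorithm}, its elements in the analytic class of $f$ are exactly those of $\Phi(f)$. Thus its ambiguity is at most two, and it is one if $\LL$ is not obstructed. This proves (a)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is clear.

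An automorphism of $\C$ that preserves the analytic class of $f$ preserves the set $\Phi(f)$. So a subgroup of index at most $\sharp\Phi(f)$ in the group of these automorphisms fixes the elements of $\Phi(f)$. Their coefficients therefore lie in an extension of degree at most $\sharp\Phi(f)$ of the field of moduli. This proves (a)$\Rightarrow$(d) and the last assertion.

If $\cC$ is equivalent to $\overline{\cC}$, its field of moduli is contained in $\mathbb{R}$. Hence (d)$\Rightarrow$(e). Proposition \ref{obstruction} gives (b)$\Rightarrow$(a) and (e)$\Rightarrow$(a).
\cqd

\section{Particular cases}

\subsection{Ordinary multiple points}\label{ordinary}

The class of $r$ pairwise transversal smooth branches is obstructed exactly when $r$ is even and $r\geq6$. So it has unique normal forms if and only if $r$ is odd or $r\leq4$. Applied to unions of lines, and passing to tangent cones, Theorem \ref{main} recovers Marinatto's theorem \cite{Marinatto} over $\C$.

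The use of equations is essential for these bounds. Let $r\geq5$, and consider any constructible set of ordered $r$-tuples of parameterizations that represents every analytic class of ordinary $r$-fold points. Those that represent unions of lines determine, through their tangents, a constructible subset of the moduli space of $r$ ordered points of $\PP$. Its translates under the symmetric group cover this irreducible space, so it contains a dense open set. It therefore contains all $r!$ orderings of a general configuration, and these are distinct. Thus a general union of $r$ lines has at least $r!$ normal forms of the kind used in \cite{HR}, whereas Theorem \ref{algorithm} gives it one or two.

\subsection{Few branches and small multiplicity}

In an even class the multiplicity, the number of branches and the number of tangents are all even. So unique normal forms exist as soon as one of these numbers is odd. They also exist in every class of multiplicity at most five, since the even classes of multiplicity two or four are exactly (E1) and (E2).

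The class of a branch with characteristic $(n;\beta_1,\ldots,\beta_g)$ contains a symmetric curve if and only if all these integers are odd. Indeed, $-Id$ lifts to an involution of the normalization, and in a parameter that linearizes it both coordinates are odd series. Conversely, $(t^n,\sum t^{\beta_i})$ is symmetric when all its exponents are odd. This gives the following.

\begin{corollary}
A class of curves with two branches fails to have unique normal forms if and only if the branches are singular, are transversal, and have the same characteristic $(n;\beta_1,\ldots,\beta_g)$, with all entries odd.
\end{corollary}

The first example is the class of $(Y^3-X^5)(X^3-Y^5)$.

\subsection{Equations with integer coefficients}

\begin{corollary}
Analytic equivalence of two curves, given by dense polynomials in $\Z[X,Y]$ that are reduced at the origin, can be decided in randomized polynomial time with bounded error.
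\end{corollary}
\Dem The Milnor number is at most the square of the degree, and it is computed by linear algebra. Run the algorithm of Theorem \ref{algorithm} on both equations and compare the results, storing numerators and denominators as straight-line programs. There are polynomially many zero tests. Each asks whether an integer given by such a program vanishes, and this can be decided in randomized polynomial time by reduction modulo random integers (see \cite{ABKM}).
\cqd

We have not bounded the bit size of the coefficients of $\Phi(f)$. Whether this decision problem can be solved in deterministic polynomial time is left open.

\end{document}
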